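\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\IR}{{\bf R}}
\newcommand{\fp}{\hspace{1mm}\rule{2mm}{2mm}}
\newenvironment{result}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{para}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}

\title{Short Proofs of Analyticity and Nonanalyticity\\ for Delay-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the analytic scalar equation
$$
\dot x(t)=a(t)x(t)+b(t)x(\eta(t))+h(t)
$$
near an expansive fixed point of $\eta$. Mallet-Paret and Nussbaum showed that the existence of an analytic solution with a given initial value is equivalent to the vanishing of a certain limit $w_\infty$. They used this to exhibit $C^\infty$ periodic solutions that are analytic at some points and not at others. We give short proofs of both results. The existence of $w_\infty$ and both directions of the criterion follow from a one-step induction on the running maximum of the Taylor coefficients. Nonanalyticity of the periodic solutions follows from a Cauchy estimate, with an explicit parameter range.
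\end{abstract}

\section{Introduction}

Our subject is the scalar equation
\begin{equation}\label{lin}
\dot x(t)=a(t)x(t)+b(t)x(\eta(t))+h(t),
\end{equation}
in which $a$, $b$, $h$, and the time-shift $\eta$ are real-analytic. For analytic autonomous equations with constant delays, Nussbaum~\cite{nuss} proved that periodic solutions are analytic. When the delay $t-\eta(t)$ varies, the situation depends on the dynamics of $\eta$. Near a contractive fixed point, where $\eta(t_0)=t_0$ and $|\dot\eta(t_0)|<1$, Picard iteration produces analytic solutions; see Oberg~\cite{oberg} and~\cite[Theorem~2.1]{mn}. At an expansive fixed point, where $|\dot\eta(t_0)|>1$, the formal power series solution may diverge.

The main result of Mallet-Paret and Nussbaum~\cite{mn} concerns the expansive case and has two parts. (We use the numbering of the arXiv version.) The first part is a criterion: the suitably normalized Taylor coefficients tend to a limit $w_\infty$, and an analytic solution exists exactly when $w_\infty=0$ \cite[Theorems~4.2 and~4.5]{mn}. The second is a family of periodic solutions for which $w_\infty\ne0$, and for which points of analyticity and of nonanalyticity coexist \cite[Theorems~5.2 and~5.4]{mn}. Their later paper~\cite{mn2} examines the structure of the set of nonanalyticity. We reprove both parts in full, without using any result of~\cite{mn}.

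The proof in~\cite{mn} has four technical components:
\begin{itemize}
\item[(1)] a discrete Gronwall estimate, showing that $w_\infty$ exists;
\item[(2)] a long induction on a doubly indexed family of inequalities, showing that the series converges if $w_\infty=0$;
\item[(3)] a Schauder fixed point argument, bounding the linearizing map of $\eta$ uniformly in a parameter; and
\item[(4)] a second analysis of the recursion, showing that $w_\infty\ne0$ in the examples.
\end{itemize}
We replace (1) and (2) by a single observation. After a rescaling of time, once a coefficient of large index is the largest so far, the same is true of every later coefficient. We replace (3) and (4) by solving the equation for the shifted term and applying Cauchy's estimate in the original time variable. No bounds on the linearizing map are needed.

These arguments have precedents. The separation of dominant from subdominant solutions of a recursion belongs to the Poincar\'e--Perron theory; see Coffman~\cite{coff}. Coefficient asymptotics for the related $q$-algebraic equations were obtained by Barbe and McCormick~\cite{bm}. Analytic continuation was used as an obstruction to holomorphic solutions at repelling fixed points by van Brunt and Marshall~\cite{vbm}, who work with the Julia set of the shift. We need only one inverse branch of $\eta$, acting on holomorphic functions as in the theory of transfer operators~\cite{ruelle}. The normalization defining $w_\infty$, the examples, and the routine arguments for their existence and for analyticity at a contractive point are those of~\cite{mn}.

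Section~2 proves the criterion, and Section~3 proves the coexistence theorem. A final result of Section~3, which is not needed for either proof, extends nonanalyticity to a larger parameter range. Section~4 lists two questions.

\section{Expansive Fixed Points of {\boldmath $\eta$}: The Criterion}

Suppose that $\eta(t_0)=t_0$, that $\lambda=\dot\eta(t_0)$ satisfies $|\lambda|>1$, and that $b(t_0)\ne0$. By Koenigs' theorem \cite[Chapter~II]{cg}, there is a unique analytic function $\sigma$ near $0$ with
$$
\sigma(0)=t_0,\qquad \dot\sigma(0)=1,\qquad \eta(\sigma(s))=\sigma(\lambda s).
$$
The substitution $y(s)=x(\sigma(s))$ preserves analyticity and turns~\eqref{lin} into
\begin{equation}\label{pant}
\dot y(s)=\alpha(s)y(s)+\beta(s)y(\lambda s)+\gamma(s),
\end{equation}
where $\alpha$, $\beta$, $\gamma$ are obtained by composing $a$, $b$, $h$ with $\sigma$ and multiplying by $\dot\sigma$. Write $\alpha_n$, $\beta_n$, $\gamma_n$ for their Taylor coefficients at $0$, so that $\beta_0=b(t_0)$. The formal solution $\sum y_ns^n$ with a given constant term $y_0$ is determined by
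\begin{equation}\label{rec}
(n+1)y_{n+1}=\sum_{k=0}^n(\alpha_{n-k}+\lambda^k\beta_{n-k})y_k+\gamma_n.
\end{equation}
The following is \cite[Theorems~4.2 and~4.5]{mn}.

\begin{result}{Theorem~2.1}
Let $\alpha$, $\beta$, $\gamma$ be analytic near $0$, with $\beta_0\ne0$, and let $|\lambda|>1$. Given $y_0\in\IR$, define $y_n$ by~\eqref{rec} and put
$$
w_n=\frac{n!\,y_n}{\lambda^{n(n-1)/2}\beta_0^n}.
$$
Then $w_n$ converges to a finite limit $w_\infty$. If $w_\infty=0$, then $|y_n|\le A\nu^n$ for some $A,\nu>0$ and all $n$, and $\sum y_ns^n$ is an analytic solution of~\eqref{pant} near $0$. If $w_\infty\ne0$, then no solution of~\eqref{pant} with $y(0)=y_0$ is analytic near $0$.
\end{result}

\begin{para}{Proof}
Replacing $y(s)$ by $y(\rho s)$, with $\rho>0$, multiplies $y_n$ by $\rho^n$ and multiplies $\alpha_n$, $\beta_n$, $\gamma_n$ by $\rho^{n+1}$. It leaves $w_n$ unchanged. Taking $\rho$ small, we may therefore assume that
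\begin{equation}\label{small}
\sum_{j=1}^\infty\big(|\alpha_j|+|\beta_j|+|\gamma_j|\big)\le\tfrac14|\beta_0|.
\end{equation}
Set
$$
q_n=\frac{\lambda^n\beta_0}{n+1},\qquad
\varepsilon_n=\bigg|\frac{\alpha_0}{\lambda^n\beta_0}\bigg|,\qquad
M_n=\max\{1,|y_0|,\ldots,|y_n|\},
$$
so that $y_n=q_0\cdots q_{n-1}w_n$. On separating the term $k=n$ in~\eqref{rec} and using~\eqref{small} for the rest, we get
\begin{equation}\label{key}
y_{n+1}=q_n(y_n+e_n),\qquad |e_n|\le\varepsilon_n|y_n|+\tfrac14M_{n-1},
\end{equation}
for $n\ge1$. Fix $N\ge1$ such that $|q_n|\ge2$ and $\varepsilon_n\le\frac14$ for all $n\ge N$.

Suppose first that the sequence $y_n$ is bounded. Then $\sum y_ns^n$ converges for $|s|<1$ and solves~\eqref{pant} near $0$, and $w_n\to0$ because $|q_n|\to\infty$.

Suppose instead that it is unbounded. Call $n$ a {\bf record} if $|y_n|=M_n$. There is then a record $p\ge N$. At any record $n\ge N$ we have $|e_n|\le\frac12|y_n|$ by~\eqref{key}, and hence
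\begin{equation}\label{grow}
|y_{n+1}|\ge\tfrac12|q_n||y_n|\ge M_n.
\end{equation}
Thus $n+1$ is a record too, and~\eqref{grow} holds for all $n\ge p$. In particular $|y_{n+1}/y_n|\to\infty$, so the series has radius of convergence zero and there is no analytic solution. Moreover, for $n>p$ we have $M_{n-1}=|y_{n-1}|\le2|y_n|/|q_{n-1}|$, and so~\eqref{key} gives
$$
\bigg|\frac{w_{n+1}}{w_n}-1\bigg|=\bigg|\frac{e_n}{y_n}\bigg|\le\varepsilon_n+\frac{1}{2|q_{n-1}|}\le\frac12.
$$
The terms $\varepsilon_n+1/(2|q_{n-1}|)$ are summable. Hence the product of the ratios $w_{n+1}/w_n$ converges to a nonzero number, and $w_n$ has a finite nonzero limit.

So $w_\infty$ always exists, and it vanishes precisely in the bounded case. Undoing the rescaling gives the bound on $y_n$, with $\nu=1/\rho$.~\fp
\end{para}

\begin{para}{Remark}
It is conjectured in \cite[first remark after Theorem~4.2]{mn} that, for any such $\alpha$, $\beta$, and $\lambda$, some analytic $\gamma$ gives $w_\infty\ne0$ with $y_0=0$. This is true. Rescale and choose $N$ as above for $\gamma=0$, and then take $\gamma(s)=Ns^{N-1}$. We get $y_n=0$ for $n<N$ and $y_N=1$, so $N$ is a record. As $\gamma_n=0$ for $n\ge N$, the estimate~\eqref{key} holds for those $n$, and the argument above applies with $p=N$.
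\end{para}

\section{Coexistence of Analyticity and Nonanalyticity}

Let $m$ be an integer and $1<\lambda<2\pi m+1$, and consider the eigenvalue problem
\begin{equation}\label{int}
\kappa x(t)=\int_{t-r(t)}^tx(s)\,ds,\qquad r(t)=2\pi m-(\lambda-1)\sin t,
\end{equation}
for continuous $2\pi$-periodic functions $x$.

We recall why there is a positive solution. The Kre\u\i n--Rutman Theorem~\cite{kr} says the following. Let $L$ be a compact linear operator on a real Banach space that preserves a closed cone, and suppose that some power of $L$ maps each nonzero element of the cone into its interior. Then $L$ has exactly one eigenvector in the cone up to scalar multiples; this eigenvector is interior, and its eigenvalue is positive. The integral operator $L$ in~\eqref{int} is compact by the Arzel\`a--Ascoli Theorem. If $u\ge0$ and $u(\tau)>0$, then $Lu>0$ on $[\tau,\tau+\min r]$, so $L^ku>0$ everywhere once $k\min r\ge2\pi$. Thus~\eqref{int} has a positive periodic solution $x$, unique up to scalar multiples.

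Evaluating~\eqref{int} at a maximum of $x$ gives
\begin{equation}\label{kap}
0<\kappa\le2\pi m+\lambda-1.
\end{equation}
Differentiating~\eqref{int} and using periodicity, we see that $x$ is $C^\infty$ and satisfies
\begin{equation}\label{dde}
\kappa\dot x(t)=x(t)-\dot\eta(t)x(\eta(t)),\qquad \eta(t)=t+(\lambda-1)\sin t.
\end{equation}
This has the form~\eqref{lin}, with an expansive fixed point at $0$, where $\dot\eta(0)=\lambda$ and $b(0)=-\lambda/\kappa\ne0$. The initial value $y_0=x(0)$ therefore determines a number $w_\infty$.

The next result contains \cite[Theorems~5.2 and~5.4]{mn}, and shows that the unspecified constant $\lambda_*$ there may be taken to be $9$.

\begin{result}{Theorem~3.1}
Let $x$ be the positive $2\pi$-periodic solution of~\eqref{int}.
\begin{itemize}
\item[{\rm(1)}] If $\lambda\ge9$ and $2\pi m\le2\lambda+1$, then $w_\infty\ne0$, and $x$ is not analytic in any neighborhood of $0$.
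\item[{\rm(2)}] If $0<(\lambda-1)^2-(2\pi n)^2<4$ for some integer $n$, then $x$ is analytic in a neighborhood of some point $t_*$.
\end{itemize}
\end{result}

For instance, both parts apply when $\lambda=13.7$, $m=3$, and $n=2$. To prove part~(1), we solve~\eqref{dde} for the shifted term.

\begin{result}{Lemma~3.2}
Let $\lambda>1$ and $0<\theta<\pi/2$, and put
$$
c=1+(\lambda-1)\cos\theta,\qquad B=\theta+(\lambda-1)\sin\theta,\qquad S=\{z:|\re z|<B\}.
$$
There is a holomorphic map $\varphi:S\to S$ with $\eta(\varphi(z))=z$, with $|\dot\varphi(z)|\le1/c$, and with $|\varphi(z)|\le|z|/c$. Any solution $u$ of~\eqref{dde} that is holomorphic near $0$ extends holomorphically to $S$, and there
\begin{equation}\label{back}
u(z)=\dot\varphi(z)\Big(u(\varphi(z))-\kappa\dot u(\varphi(z))\Big).
\end{equation}
\end{result}

\begin{para}{Proof}
Let $T=\{t:|\re t|<\theta\}$, a subset of $S$. On $\overline T$ we have
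$$
\re\dot\eta(t)=1+(\lambda-1)\cos(\re t)\cosh(\im t)\ge c.
$$
Integration along segments (the Noshiro--Warschawski argument) gives $|\eta(t)-\eta(t')|\ge c|t-t'|$ on $\overline T$. Hence $\eta$ is injective there, and $\eta(\overline T)$ is closed. On the boundary of $T$,
$$
|\re\eta(t)|=\theta+(\lambda-1)\sin\theta\cosh(\im t)\ge B.
$$
So the set $\eta(T)\cap S=\eta(\overline T)\cap S$ is both open and closed in $S$. It contains $0$, and thus it is all of $S$. Let $\varphi:S\to T$ be the inverse of $\eta$. Then $\varphi(0)=0$ and $|\dot\varphi|\le1/c$, whence $|\varphi(z)|\le|z|/c$.

Putting $t=\varphi(z)$ in~\eqref{dde} gives~\eqref{back} near $0$. If $u$ is holomorphic on $S\cap\{|z|<\rho\}$, then the right-hand side of~\eqref{back} extends it to $S\cap\{|z|<c\rho\}$. Since $c>1$, repeating this step extends $u$ to $S$, where~\eqref{back} persists by the identity theorem.~\fp
\end{para}

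\begin{para}{Proof of Theorem~3.1}
For part~(1), let $u$ be any solution of~\eqref{dde} that is holomorphic near $0$. We show that $u=0$. Apply Lemma~3.2 with $\theta=\pi/4$, and put $R=\lambda/\sqrt2$. Then $B>R$ and $c>R$. So $u$ is holomorphic on the disc $|z|\le R$, and on this disc $|\varphi|\le1$ and $|\dot\varphi|\le1/R$. Let $M$ be the maximum of $|u|$ on the disc. Cauchy's estimate gives $|\dot u|\le M/(R-1)$ on the unit disc, and so by~\eqref{back}
$$
M\le\frac1R\bigg(1+\frac{\kappa}{R-1}\bigg)M.
$$
This forces $M=0$ if $\kappa<(R-1)^2$. That inequality holds, since by~\eqref{kap} and the hypotheses
$$
\kappa\le3\lambda\le\tfrac12\lambda^2-\tfrac32\lambda<\tfrac12\lambda^2-\sqrt2\,\lambda+1=(R-1)^2.
$$
As $x(0)>0$, no solution of~\eqref{dde} with initial value $x(0)$ is analytic near $0$. In particular $x$ is not, and $w_\infty\ne0$ by Theorem~2.1.

For part~(2), choose $t_*\in\IR$ with $(\lambda-1)\sin t_*=2\pi n$ and $\cos t_*<0$. The map $\eta_*=\eta-2\pi n$ fixes $t_*$, and
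$$
\dot\eta_*(t_*)=1-\big((\lambda-1)^2-(2\pi n)^2\big)^{1/2}\in(-1,1).
$$
Every small closed disc $D$ centered at $t_*$ is therefore mapped into itself by $\eta_*$, as is its real diameter $I$. If $D$ is small enough, then
$$
(Pu)(t)=x(t_*)+\frac1\kappa\int_{t_*}^t\Big(u(s)-\dot\eta(s)u(\eta_*(s))\Big)\,ds
$$
is a contraction in the supremum norm on two spaces: the continuous complex functions on $I$, and the continuous functions on $D$ that are holomorphic in its interior. By~\eqref{dde} and periodicity, the fixed point in the first space is $x$. The fixed point in the second space restricts to it, so $x$ is analytic near $t_*$.~\fp
\end{para}

This completes the proof of the results of~\cite{mn} described in the introduction. If one asks only for nonanalyticity, and not for $w_\infty\ne0$, then the same estimate on a horizontal strip gives more.

\begin{result}{Theorem~3.3}
Let $\lambda>1+\pi/2$ and $\kappa\ne0$. Then no nontrivial $2\pi$-periodic $C^1$ solution of~\eqref{dde} is analytic in a neighborhood of $0$.
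\end{result}

\begin{para}{Proof}
Take $\theta$ in Lemma~3.2 so close to $\pi/2$ that $B>\pi$. Suppose that a periodic solution $x$ is analytic near $0$, and let $u$ be the extension of its germ to $S$. Since $\eta$ maps $(-\theta,\theta)$ onto $(-B,B)$, the map $\varphi$ is real on $(-B,B)$, and $x$ also satisfies~\eqref{back} there. The equality $u=x$ thus spreads from a neighborhood of $0$ to all of $(-B,B)$, by the factor $c$ at each step. This interval is longer than $2\pi$, so the translates of $u$ by multiples of $2\pi$ agree on their overlaps. They define a periodic entire extension of $x$, again denoted by $u$.

For large $H$, let $M$ be the maximum of $|u|$ on the strip $|\im z|\le H$. It is attained at a point $z$ with $|\re z|\le\pi$. As $|\varphi(z)|\le(\pi+H)/c$, the disc about $\varphi(z)$ of radius $d=H-(\pi+H)/c$ lies in the strip. Cauchy's estimate and~\eqref{back} give
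$$
M\le\frac1c\bigg(1+\frac{|\kappa|}{d}\bigg)M.
$$
Since $c>1$ and $d\to\infty$ as $H\to\infty$, we conclude that $M=0$.~\fp
\end{para}

\begin{para}{Remark}
The conditions $1<\lambda<2\pi m+1$ and $2\pi m\le2\lambda+1$ of \cite[Theorem~5.2]{mn} already imply that $\lambda\ge\pi-\frac12>1+\frac\pi2$. The nonanalyticity assertion of that theorem therefore holds without the threshold $\lambda_*$. Also, Theorem~3.3 and Theorem~3.1(2) with $n=0$ give coexistence for every $m\ge1$ whenever $1+\frac\pi2<\lambda<3$.
\end{para}

\section{Open Questions}

Theorem~3.3 does not decide whether $w_\infty$ vanishes, and we do not know whether it can vanish for~\eqref{int} with $\lambda>1+\pi/2$. If it can, then the periodic solution is nonanalytic at $0$ although an analytic solution with the same initial value exists. Whether such behavior is possible for periodic solutions is asked in~\cite{mn}.

The problem of extending Theorem~2.1 to systems is also raised there. The last step of our proof, which passes to the scalar ratios $w_{n+1}/w_n$, has no direct analogue when $\beta_0$ is a matrix. It would be of interest to find the right substitute for $w_\infty$ in that case.

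\end{document}
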